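\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\leB}{\le_{\mathrm{B}}}
\newcommand{\leD}{\le_{\Delta}}

\title{Borel Reducibility and $\Delta$-Reducibility of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuum many tall ideals which are pairwise Borel bireducible, although none of them reduces to another by a Borel map respecting symmetric differences. They are nonpathological, and can be chosen among $F_\sigma$ P-ideals or among generalized density ideals. This settles a question of Kanovei. We also identify, for both notions of reducibility, the ideals below the density zero ideal and the ideals below the summable ideal. The two notions disagree in the first case and agree in the second.
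\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All ideals in this paper live on a countably infinite set $X$, contain its finite subsets, and do not contain $X$. We view $\Pow(X)=2^X$ as a compact group under the symmetric difference $\sd$. Thus an ideal $\I$ is a subgroup, and $\Pow(X)/\I$ is a group as well. We call $\I$ tall when every infinite subset of $X$ has an infinite subset belonging to $\I$.

By a lscsm (lower semicontinuous submeasure) we mean a monotone subadditive map $\varphi:\Pow(X)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on singletons, and satisfies $\varphi(x)=\sup\{\varphi(F):F\subseteq x\text{ finite}\}$. An additive lscsm is a measure. By Solecki's theorem \cite{Sol}, the analytic P-ideals are the ideals of the form
$$
\Exh(\varphi):=\Big\{x\subseteq X:\inf_{F\text{ finite}}\varphi(x\setminus F)=0\Big\}.
$$
Such an ideal is \textbf{nonpathological} if $\varphi$ can be chosen nonpathological, that is, equal to the pointwise supremum of the measures it dominates \cite{FarAQ}. An ideal is a \textbf{generalized density ideal} \cite{FarHow} if it has the form $\{x:\mu_n(x)\to0\}=\Exh(\sup_n\mu_n)$, where the $\mu_n$ are lscsms concentrated on pairwise disjoint finite sets. The two basic examples of nonpathological ideals are
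$$
\Z:=\Big\{x\subseteq\omega:\frac{|x\cap n|}{n}\to0\Big\}
\quad\text{and}\quad
\I_{1/n}:=\Big\{x\subseteq\omega:\sum_{k\in x}\frac1{k+1}<\infty\Big\}.
$$

We compare two ways of saying that one quotient is no larger than another. Let $\I$ and $\J$ be ideals on $X$ and $Y$.

\begin{defi}
$\I$ is \textbf{Borel reducible} to $\J$, written $\I\leB\J$, if some Borel map $f:\Pow(X)\to\Pow(Y)$ satisfies
$$
\forall x,y\subseteq X,\quad x\sd y\in\I\iff f(x)\sd f(y)\in\J.
$$
\end{defi}

This order is very rich. Louveau and Veli\v{c}kovi\'c \cite{LV} embedded $(\Pow(\omega),\subseteq^*)$ into it using generalized density ideals, where $\subseteq^*$ is inclusion modulo finite sets, and Mazur \cite{Maz00} did the same with $F_\sigma$ ideals. The relations induced by $\Z$ and $\I_{1/n}$ are bireducible with $\mathbb R^\omega/c_0$ and $\mathbb R^\omega/\ell_1$, respectively, see \cite{Kan,Oli}. For the equivalence relations below them we refer to \cite{FarC0,Hjo} and to the recent works \cite{Wang,Zheng}.

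\begin{defi}
A map $f:\Pow(X)\to\Pow(Y)$ is a \textbf{$\J$-approximate homomorphism} if $f(x)\sd f(y)\sd f(x\sd y)\in\J$ for all $x,y\subseteq X$. We say that $\I$ is \textbf{$\Delta$-reducible} to $\J$, written $\I\leD\J$, if $\I=f^{-1}[\J]$ for some Borel $\J$-approximate homomorphism $f$.
\end{defi}

So $\I\leB\J$ means that there is an injection $\Pow(X)/\I\to\Pow(Y)/\J$ with a Borel lifting, and $\I\leD\J$ means that there is one which is also a group homomorphism. Kanovei arranges the standard reducibilities between ideals in a chain of implications, running from the Rudin--Blass order to $\leB$. Its last link is $\I\leD\J\Rightarrow\I\leB\J$, and he singles out the possible reversal of this link as the most intriguing problem about the chain \cite[Section 1.f]{Kan}:

\begin{question}\label{q:main}
Are there Borel ideals $\I$ and $\J$ such that $\I\leB\J$ but $\I\not\leD\J$?
\end{question}

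As he points out, a negative answer would greatly simplify the theory, because homomorphisms are much easier to analyze than arbitrary Borel maps. We know of no earlier answer, and we show that such pairs exist even among very regular ideals.

\begin{thm}\label{thm:main}
There are tall nonpathological $F_\sigma$ P-ideals which are Borel bireducible and $\leD$-incomparable.
\end{thm}

In detail, we prove the following.
\begin{enumerate}[label=(\roman*)]
\item The order $(\Pow(\omega),\subseteq^*)$ embeds into $\leD$ inside a single class of Borel bireducibility. This can be done with tall nonpathological $F_\sigma$ P-ideals, and also with tall nonpathological generalized density ideals, see Theorems \ref{thm:bired}, \ref{thm:fsigma}, and \ref{thm:gdi}.
\item There are nonpathological ideals $\I\leB\J$ such that every group homomorphism $\Pow(X)/\I\to\Pow(Y)/\J$ with a Borel lifting is zero, see Theorem \ref{thm:zero}.
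\item $\I\leB\Z$ if and only if $\I$ is a generalized density ideal, and $\I\leD\Z$ if and only if it is in addition nonpathological, see Theorems \ref{thm:ZB} and \ref{thm:ZD}.
\item $\I\leB\I_{1/n}$ if and only if $\I\leD\I_{1/n}$, and these ideals have an explicit description, see Theorem \ref{thm:summable}.
\end{enumerate}

Several of our tools are known, and we reprove them in the form we need. Lemmas \ref{lem:fatou} and \ref{lem:stable} belong to the theory of Ulam stability developed by Farah \cite{FarApp} and by Kanovei and Reeken \cite{KR1,KR2}. Logarithmic submeasures come from \cite{LV}. Lemma \ref{lem:blocks} is a version of the stabilizer argument of \cite{LV,DH,FarC0}. Our Borel reductions use the Fr\'echet--Kuratowski embedding, which is also behind the reducibility of $c_0$-equalities to $\Z$ \cite{FarC0,Oli} and Wang's reduction of $E_\infty$ to $c_0$ \cite{Wang}. The main new ingredient is an obstruction to homomorphisms which does not rely on pathology (Lemmas \ref{lem:fibres}--\ref{lem:average}).

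\section{Preliminaries}\label{sec:prelim}

Every lscsm is countably subadditive. Hence
\begin{equation}\label{eq:union}
\textstyle x_n\in\Exh(\varphi)\text{ for all }n\ \text{ and }\ \sum_n\varphi(x_n)<\infty\quad\Longrightarrow\quad\bigcup_nx_n\in\Exh(\varphi).
\end{equation}
We begin with a standard consequence.

\begin{lem}\label{lem:same}
Suppose that $\Exh(\varphi)=\Exh(\varphi')$, and let $(x_n)$ be pairwise disjoint finite sets. Then $\varphi(x_n)\to0$ if and only if $\varphi'(x_n)\to0$.
\end{lem}
\begin{proof}
Assume that $\varphi(x_n)\to0$, while $\varphi'(x_n)\ge\varepsilon>0$ for infinitely many $n$. Choose an infinite set $M$ of such $n$ with $\sum_{n\in M}\varphi(x_n)<\infty$. Then $\bigcup_{n\in M}x_n$ lies in $\Exh(\varphi)$ by \eqref{eq:union}, but not in $\Exh(\varphi')$. The other direction is symmetric.
\end{proof}

\begin{lem}\label{lem:fatou}
Let $\J$ be a nonpathological ideal, and let $t\mapsto D_t\in\J$ be a Borel map on a standard probability space. Then $D:=\{k:\Pr(k\in D_t)\ge\eta\}$ belongs to $\J$ for every $\eta>0$.
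\end{lem}
\begin{proof}
We may assume that $\J=\Exh(\psi)$, with $\psi$ a nonpathological lscsm on $\omega$. Fix $\varepsilon>0$. Since $\psi(D_t\setminus n)\to0$ for each $t$, there is $n$ such that $G:=\{t:\psi(D_t\setminus n)\le\varepsilon\}$ has probability at least $1-\eta/2$. For every finite $F\subseteq D\setminus n$ and every measure $\nu\le\psi$ we get
$$
\frac\eta2\,\nu(F)\le\int_G\nu(F\cap D_t)\,dt\le\varepsilon.
$$
Taking suprema over $\nu$ and $F$ yields $\psi(D\setminus n)\le2\varepsilon/\eta$.
\end{proof}

The characters of $\Pow(X)$ are the maps $\chi_F(x):=(-1)^{|x\cap F|}$, with $F\subseteq X$ finite. We write $\widehat g(F)$ for the Fourier coefficients of $g$ with respect to the Haar probability $\lambda$. The next proof follows the Fourier analysis of the linearity test in \cite{BCHKS}.

\begin{lem}\label{lem:stable}
Let $\J$ be a nonpathological ideal on $Y$, and let $f:\Pow(X)\to\Pow(Y)$ be a Borel $\J$-approximate homomorphism. Then there are finite sets $F_k\subseteq X$, for $k\in Y$, such that
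$$
T(x):=\{k\in Y:|x\cap F_k|\text{ is odd}\}
$$
satisfies $f(x)\sd T(x)\in\J$ for all $x\subseteq X$.
\end{lem}
\begin{proof}
Put $\partial(u,v):=f(u)\sd f(v)\sd f(u\sd v)\in\J$, and let $\varepsilon_k$ be the $\lambda^2$-probability that $k\in\partial(u,v)$. By Lemma \ref{lem:fatou}, the set $K:=\{k:\varepsilon_k\ge1/4\}$ is in $\J$. Set $F_k:=\emptyset$ for $k\in K$.

Fix $k\notin K$. Let $g(x):=-1$ if $k\in f(x)$, and $g(x):=1$ otherwise. As $\sum_F\widehat g(F)^2=1$, we have
$$
\frac12<1-2\varepsilon_k=\iint g(u)g(v)g(u\sd v)\,d\lambda\,d\lambda=\sum_F\widehat g(F)^3\le\sup_F\widehat g(F).
$$
Choose $F_k$ with $\widehat g(F_k)>1/2$. Then $g$ and $\chi_{F_k}$ disagree on a set of measure less than $1/4$.

Now fix $x$ and suppose that $k\in(f(x)\sd T(x))\setminus K$, so that $g(x)\ne\chi_{F_k}(x)$. For a set of $v$ of measure at least $1/2$, the function $g$ agrees with $\chi_{F_k}$ at both $v$ and $x\sd v$. For such $v$ we have $g(x)g(v)g(x\sd v)=-1$, that is, $k\in\partial(x,v)$. Lemma \ref{lem:fatou}, applied to $v\mapsto\partial(x,v)$, gives $(f(x)\sd T(x))\setminus K\in\J$.
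\end{proof}

It will be convenient to replace parities with unions.

\begin{defi}
A \textbf{hitting map} is a map $N:\Pow(X)\to\Pow(Y)$ of the form $N(x)=\{k\in Y:x\cap F_k\ne\emptyset\}$, where each $F_k\subseteq X$ is finite.
\end{defi}

\begin{prop}\label{prop:hitting}
Let $\J=\Exh(\psi)$, with $\psi$ nonpathological, and let $f$ be a Borel $\J$-approximate homomorphism with $f[\I]\subseteq\J$. Then there is a hitting map $N$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N[\I]\subseteq\J$, and $f(x)\setminus N(x)\in\J$ for all $x$;
\item if $\I=f^{-1}[\J]$, then $\psi\circ N$ is a nonpathological lscsm and
$$\I=N^{-1}[\J]=\Exh(\psi\circ N).$$
\end{enumerate}
\end{prop}
\begin{proof}
Take $(F_k)$ and $T$ from Lemma \ref{lem:stable}, and let $N$ be the hitting map of $(F_k)$.

(a) Since $T(x)\subseteq N(x)$, we have $f(x)\setminus N(x)\in\J$. If $x\in\I$, then $T(x\cap v)\in\J$ for all $v$, and each $k\in N(x)$ belongs to $T(x\cap v)$ with $\lambda$-probability $1/2$. So $N(x)\in\J$ by Lemma \ref{lem:fatou}.

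(b) The equality $\I=N^{-1}[\J]$ follows from (a). The map $N$ preserves arbitrary unions and sends finite sets into $\J$, where $\psi$ is finite. Hence $\psi\circ N$ is a lscsm. Given $x$ and a measure $\nu\le\psi$, choose $p(k)\in x\cap F_k$ for each $k\in N(x)$. The measure $y\mapsto\nu(p^{-1}[y])$ is dominated by $\psi\circ N$ and takes the value $\nu(N(x))$ at $x$. Thus $\psi\circ N$ is nonpathological.

For finite $G\subseteq Y$ we have $N(x\setminus\bigcup_{k\in G}F_k)\subseteq N(x)\setminus G$, which shows that $N^{-1}[\J]\subseteq\Exh(\psi\circ N)$. For finite $F\subseteq X$ we have $N(x)=N(x\cap F)\cup N(x\setminus F)$ and $N(x\cap F)\in\J$, which gives the opposite inclusion.
\end{proof}

\section{$F_\sigma$ solutions to Question \ref{q:main}}\label{sec:fsigma}

Our ideals are built from finite sets of two kinds, cells and rows. In a cell it takes $r$ points to make one step, while in a row a single point makes a step. A nonlinear map can record in rows all the distances within a cell, up to an error of one step. A homomorphism cannot, because $r$ well-chosen points of a cell already affect a large part of any given row.

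Logarithms are in base $2$. For $n\in\omega$ put
$$
\ell_n:=(n+2)!,\qquad r_n:=2^{\ell_n}-1,\qquad m_n:=\binom{r_n^2}{r_n},\qquad q_n:=m_n2^{r_n^2}.
$$
These numbers satisfy
\begin{equation}\label{eq:growth}
\sum_n\frac1{\ell_n}<\infty,\qquad \sum_{t>n}\frac{\ell_n}{\ell_t}\le\frac1{n+2},\qquad r_t^2\le r_n\ \text{ for }t<n.
\end{equation}
Let $P_n$ be a disjoint union of $m_n$ sets of size $r_n^2$, the \emph{cells of level $n$}. Let $Q_n$ be a disjoint union of $r_nq_n$ sets of size $r_n$, the \emph{rows of level $n$}. Let $\Omega$ be the disjoint union of all the sets $P_n$ and $Q_n$. For $x\subseteq\Omega$ define
$$
a_n(x):=\max_C\frac{|x\cap C|}{r_n},\qquad b_n(x):=\max_R|x\cap R|,
$$
where $C$ ranges over the cells and $R$ over the rows of level $n$, and set
$$
\alpha_n(x):=\frac{\log(1+a_n(x))}{\ell_n},\qquad\beta_n(x):=\frac{\log(1+b_n(x))}{\ell_n}.
$$
Both $\alpha_n$ and $\beta_n$ have maximum value $1$, attained on each cell and each row of level $n$, respectively.

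\begin{defi}
For $A\subseteq\omega$, let $\Gamma_A:=\{\alpha_n:n\in A\}\cup\{\beta_n:n\in\omega\}$ and
$$
\sigma_A:=\sum_{\gamma\in\Gamma_A}\gamma,\qquad\tau_A:=\sup_{\gamma\in\Gamma_A}\gamma,\qquad\cS_A:=\Exh(\sigma_A),\qquad\cD_A:=\Exh(\tau_A).
$$
\end{defi}

\begin{lem}\label{lem:basic}
The lscsms $\sigma_A$ and $\tau_A$ are nonpathological, $\cS_A$ is a tall $F_\sigma$ P-ideal, and $\cD_A$ is a tall generalized density ideal.
\end{lem}
\begin{proof}
Let $E$ be a finite set, and let $c$ be a concave nondecreasing function with $c(0)=0$. The lscsm $y\mapsto c(|y\cap E|)$ is nonpathological. Indeed, if $s:=|x\cap E|>0$, then it dominates the measure $y\mapsto\frac{c(s)}s|y\cap x\cap E|$ and agrees with it at $x$. Sums and suprema preserve nonpathology, so the first claim follows.

The members of $\Gamma_A$ are concentrated on pairwise disjoint finite sets. Hence $\cD_A$ is a generalized density ideal, and $\cS_A=\{x:\sigma_A(x)<\infty\}$ is $F_\sigma$. They are proper since $\beta_n(\Omega)=1$ for all $n$. They are tall since, by \eqref{eq:growth}, every set with at most one point in each $P_n\cup Q_n$ belongs to $\cS_A\subseteq\cD_A$.
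\end{proof}

First we show that the rows of a given level can absorb the cells of that level.

\begin{lem}\label{lem:absorb}
For each $n$ there is $h_n:\Pow(P_n\cup Q_n)\to\Pow(Q_n)$ such that
$$
\big|\beta_n(h_n(x)\sd h_n(y))-\max\{\alpha_n(x\sd y),\beta_n(x\sd y)\}\big|\le\frac1{\ell_n}
$$
for all $x,y\subseteq P_n\cup Q_n$.
\end{lem}
\begin{proof}
We omit the index $n$. Identify $Q$ with an interval of integers in which the rows are consecutive subintervals. Obtain $Q'$ by deleting the last point of every row, so that $|Q'|=rq(r-1)$. Let $\pi$ be the increasing bijection from $Q'$ onto the union of the first $(r-1)q$ rows. Label the remaining $q$ rows as $R_{C,u}$, where $C$ is a cell and $u\subseteq C$. Define $h(x)$ to be the union of $\pi[x\cap Q']$ and, for each pair $(C,u)$, of the first
$$
\big\lfloor|(x\cap C)\sd u|/r\big\rfloor
$$
points of $R_{C,u}$. This number is at most $r$, so the definition makes sense.

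Fix $x,y$ and put $z:=x\sd y$. Then $b(h(x)\sd h(y))=\max\{a',b'\}$, where
$$
b':=b(\pi[z\cap Q'])\quad\text{and}\quad a':=\max_{C,u}|(h(x)\sd h(y))\cap R_{C,u}|.
$$
The sets $\pi[R\cap Q']$, with $R$ a row, are consecutive intervals of length $r-1$. Each of them meets at most two rows, and each row meets at most two of them. Hence $b'\le2b(z)$ and $b(z)\le2b'+1$. The triangle inequality gives $a'\le a(z)+1$, and the choice $u=x\cap C$ gives $a'\ge\lfloor a(z)\rfloor$. Therefore both ratios
$$
\frac{1+b'}{1+b(z)}\quad\text{and}\quad\frac{1+a'}{1+a(z)}
$$
lie in $[1/2,2]$. Taking logarithms completes the proof.
\end{proof}

\begin{thm}\label{thm:bired}
For all $A,B\subseteq\omega$ we have $\cS_A\leB\cS_B$ and $\cD_A\leB\cD_B$, through continuous maps. If $A\subseteq^*B$, then also $\cS_A\leD\cS_B$ and $\cD_A\leD\cD_B$.
\end{thm}
\begin{proof}
Put $\Omega_A:=\Omega\setminus\bigcup_{n\notin A}P_n$ and $g(x):=\bigcup_nh_n(x\cap\Omega_A\cap(P_n\cup Q_n))$. The map $g$ is continuous. Let $z:=x\sd y$ and $w:=g(x)\sd g(y)$. Then $\alpha_n(w)=0$ for all $n$. By Lemma \ref{lem:absorb}, $\beta_n(w)$ is within $1/\ell_n$ of $\max\{\alpha_n(z),\beta_n(z)\}$ if $n\in A$, and within $1/\ell_n$ of $\beta_n(z)$ if $n\notin A$. These errors are summable. Hence $z\in\cS_A\Leftrightarrow w\in\cS_B$ and $z\in\cD_A\Leftrightarrow w\in\cD_B$.

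If $A\subseteq^*B$, then the continuous homomorphism $x\mapsto x\cap\Omega_A$ is a reduction in both cases, since $\Gamma_A\setminus\Gamma_B$ is finite.
\end{proof}

We turn to the obstruction, which rests on a counting fact.

\begin{lem}\label{lem:fibres}
Let $p:S\to C$ be a function, where $|S|=s<\infty$ and $|C|=r^2$. Then there is $y\subseteq C$ of size $r$ such that
$$
|p^{-1}[y]|\ge\max\{s/r,\min\{s,r\}\}\ge\sqrt s.
$$
\end{lem}
\begin{proof}
Let $y$ consist of $r$ points with the largest fibres. By averaging, $|p^{-1}[y]|\ge s/r$. Moreover, either $y$ contains the range of $p$, or all its points have nonempty fibres. So $|p^{-1}[y]|\ge\min\{s,r\}$. The last inequality is clear if $s\le r$, and follows from $(s/r)\cdot r=s$ otherwise.
\end{proof}

For $n\in\omega$ and $\gamma\in\Gamma_\omega\setminus\{\alpha_n\}$, put $e_n(\gamma):=\ell_n/\ell_t$ if $\gamma=\alpha_t$ with $t>n$, and $e_n(\gamma):=0$ in all other cases. By \eqref{eq:growth},
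\begin{equation}\label{eq:errors}
\sum_\gamma e_n(\gamma)\le\frac1{n+2}.
\end{equation}

\begin{lem}\label{lem:onecell}
Let $N:\Pow(\Omega)\to\Pow(\Omega)$ be a hitting map, let $C$ be a cell of level $n$, and let $\gamma\in\Gamma_\omega\setminus\{\alpha_n\}$. Then there is $y\subseteq C$ of size $r_n$ such that
$$
\gamma(N(C))\le2\gamma(N(y))+e_n(\gamma).
$$
\end{lem}
\begin{proof}
Let $(F_k)$ define $N$. Let $E$ be a row or a cell at which the maximum in the definition of $\gamma(N(C))$ is attained. Put $S:=N(C)\cap E$ and $s:=|S|$, and choose $p(k)\in F_k\cap C$ for each $k\in S$. Take $y$ from Lemma \ref{lem:fibres}, and put $s':=|N(y)\cap E|$. Then $|p^{-1}[y]|\le s'\le s$. There are three cases.

If $\gamma=\beta_t$ for some $t$, then $1+s\le(1+s')^2$. Hence $\gamma(N(C))\le2\gamma(N(y))$.

If $\gamma=\alpha_t$ with $t<n$, then $s\le r_t^2\le r_n$, so $s'=s$. Hence $\gamma(N(C))\le\gamma(N(y))$.

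If $\gamma=\alpha_t$ with $t>n$, then $s\le r_ns'$, so $1+s/r_t\le r_n(1+s'/r_t)$. Hence $\gamma(N(C))\le\gamma(N(y))+\ell_n/\ell_t$.
\end{proof}

The set $y$ above depends on $\gamma$. The number $m_n$ of cells was chosen so that this dependence can be removed by averaging.

\begin{lem}\label{lem:average}
Let $N:\Pow(\Omega)\to\Pow(\Omega)$ be a hitting map, and let $n\notin B$. Then there are a cell $C$ of level $n$ and a set $U\subseteq P_n$ such that $a_n(U)=1$ and
$$
\sigma_B(N(C))\le6\,\sigma_B(N(U))+\frac1{n+2}.
$$
\end{lem}
\begin{proof}
Let $m:=m_n$, and list the cells of level $n$ as $C_1,\dots,C_m$. Choose independent uniformly distributed sets $U_i\subseteq C_i$ of size $r_n$, and let $U:=\bigcup_iU_i$. Each $U_i$ has exactly $m$ possible values.

Fix $\gamma\in\Gamma_B$, and let $y_i\subseteq C_i$ be given by Lemma \ref{lem:onecell}. Consider, for each $i$, the event that $U_i=y_i$ and $U_j\ne y_j$ for all $j\ne i$. These events are pairwise disjoint, and each has probability $\frac1m(1-\frac1m)^{m-1}\ge\frac1{3m}$. On the $i$th event we have $\gamma(N(U))\ge\gamma(N(y_i))$. Therefore
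$$
\frac1m\sum_i\gamma(N(C_i))\le\frac2m\sum_i\gamma(N(y_i))+e_n(\gamma)\le6\,\mathbb E\,\gamma(N(U))+e_n(\gamma).
$$
Summing over $\gamma\in\Gamma_B$ and using \eqref{eq:errors}, we obtain
$$
\frac1m\sum_i\sigma_B(N(C_i))\le6\,\mathbb E\,\sigma_B(N(U))+\frac1{n+2}.
$$
Now choose $C=C_i$ minimizing $\sigma_B(N(C_i))$, and a value of $U$ maximizing $\sigma_B(N(U))$.
\end{proof}

\begin{thm}\label{thm:fsigma}
$\cS_A\leD\cS_B$ if and only if $A\subseteq^*B$.
\end{thm}
\begin{proof}
One implication is part of Theorem \ref{thm:bired}. For the other, suppose that $\cS_A\leD\cS_B$ and that $A\setminus B$ is infinite. By Lemma \ref{lem:basic} and Proposition \ref{prop:hitting}, there is a hitting map $N$ with $\Exh(\sigma_A)=\Exh(\sigma_B\circ N)$.

For $n\in A\setminus B$, let $C_n,U_n\subseteq P_n$ be given by Lemma \ref{lem:average}. All limits below are taken along $A\setminus B$. Since $\sigma_A(U_n)=1/\ell_n\to0$, Lemma \ref{lem:same} gives $\sigma_B(N(U_n))\to0$. By the choice of $C_n$ and $U_n$, it follows that $\sigma_B(N(C_n))\to0$. A second application of Lemma \ref{lem:same} gives $\sigma_A(C_n)\to0$. This is impossible, because $\sigma_A(C_n)=\alpha_n(C_n)=1$.
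\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take disjoint infinite sets $A,B\subseteq\omega$, and apply Lemma \ref{lem:basic} and Theorems \ref{thm:bired} and \ref{thm:fsigma} to $\cS_A$ and $\cS_B$.
\end{proof}

An almost disjoint family of size $2^\omega$ gives, in the same way, continuum many ideals which are pairwise Borel bireducible and pairwise $\leD$-incomparable.

\section{Generalized density solutions to Question \ref{q:main}}\label{sec:gdi}

For the ideals $\cD_A$ no averaging is needed.

\begin{thm}\label{thm:gdi}
$\cD_A\leD\cD_B$ if and only if $A\subseteq^*B$.
\end{thm}
\begin{proof}
Let $N$ be a hitting map, let $n\notin B$, and let $C_n$ be a cell of level $n$. Choose $U_n\subseteq C_n$ of size $r_n$ maximizing $\tau_B(N(U_n))$. Applying Lemma \ref{lem:onecell} to each $\gamma\in\Gamma_B$, we get
$$
\tau_B(N(C_n))\le2\tau_B(N(U_n))+\frac1{n+2}.
$$
For $n\in A\setminus B$ we also have $\tau_A(U_n)=1/\ell_n$ and $\tau_A(C_n)=1$. So the proof of Theorem \ref{thm:fsigma} applies with $\tau$ in place of $\sigma$.
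\end{proof}

So far we have only excluded injective homomorphisms. This leaves a further question.

\begin{question}\label{q:zero}
Can $\I\leB\J$ hold although no nonzero homomorphism from the first quotient to the second has a Borel lifting?
\end{question}

It can. Put $P:=\bigcup_nP_n$ and $\mathcal C:=\{x\subseteq P:\alpha_n(x)\to0\}$. Being a restriction of $\cD_\omega$, this is a tall nonpathological generalized density ideal on $P$.

\begin{thm}\label{thm:zero}
We have $\mathcal C\leB\cD_\emptyset$. However, if $f:\Pow(P)\to\Pow(\Omega)$ is a Borel $\cD_\emptyset$-approximate homomorphism with $f[\mathcal C]\subseteq\cD_\emptyset$, then $f(x)\in\cD_\emptyset$ for all $x\subseteq P$.
\end{thm}
\begin{proof}
The inclusion map reduces $\mathcal C$ to $\cD_\omega$, so the first claim follows from Theorem \ref{thm:bired}. For the second, let $N$ be given by Proposition \ref{prop:hitting}, with defining sets $(F_k)$. It suffices to show that $N(P)\in\cD_\emptyset$. Suppose instead that $\limsup_t\beta_t(N(P))>\varepsilon>0$.

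Fix $n_0$ and put $P':=\bigcup_{n\ge n_0}P_n$. As $P\setminus P'$ is finite, $N(P\setminus P')\in\cD_\emptyset$. Hence there are $t\ge n_0$ and a row $R$ of level $t$ such that $S:=N(P')\cap R$ satisfies $\log(1+|S|)>\varepsilon\ell_t$. Choose $p(k)\in F_k\cap P'$ for each $k\in S$. For every cell $C$ meeting the range of $p$, apply Lemma \ref{lem:fibres} to the restriction of $p$ to $p^{-1}[C]$. The union $y$ of the resulting sets is a finite subset of $P'$ such that $a_n(y)\le1$ for all $n$, and
$$
|N(y)\cap R|\ge\sum_C\sqrt{|p^{-1}[C]|}\ge\sqrt{|S|}.
$$
Thus $\beta_t(N(y))>\varepsilon/2$.

Repeat this infinitely many times, always taking $n_0$ above all the levels used before. The union $U$ of the sets $y$ obtained satisfies $a_n(U)\le1$ for all $n$, so $U\in\mathcal C$. But $\beta_t(N(U))>\varepsilon/2$ for infinitely many $t$, which contradicts $N[\mathcal C]\subseteq\cD_\emptyset$.
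\end{proof}

\section{Characterization of the ideals below $\Z$ and $\I_{1/n}$}\label{sec:char}

We now fix one of the two classical ideals as the target. Throughout this section, $\I$ is an ideal on $\omega$, and no definability of $\I$ is assumed. Put
$$
D_m:=[2^m,2^{m+1}),\qquad\nu_m(x):=\frac{|x\cap D_m|}{2^m},
$$
so that $\Z=\{x:\nu_m(x)\to0\}=\Exh(\sup_m\nu_m)$.

The first step is to make a Borel reduction act block by block. We do this twice, on two sets which together cover $\omega$.

\begin{lem}\label{lem:blocks}
Suppose that $\I\leB\J=\Exh(\psi)$, where $\psi$ is a lscsm on $\omega$. Then there are a partition of $\omega$ into consecutive finite intervals $K_n$, powers of two $l_0<l_1<\cdots$, and maps $f_n:\Pow(K_n)\to\Pow(L_n)$, where $L_n:=[l_{n-1},l_{n+1})$ and $l_{-1}:=0$, with the following property. If $E$ is the set of even integers or the set of odd integers in $\omega$, and $x,y\subseteq\bigcup_{n\in E}K_n$, then
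$$
x\sd y\in\I\iff\bigcup_{n\in E}\big(f_n(x\cap K_n)\sd f_n(y\cap K_n)\big)\in\J.
$$
\end{lem}
\begin{proof}
Let $f$ be a Borel reduction. It is continuous on a dense $G_\delta$ set $G$, which we may take invariant under finite changes. Write $G=\bigcap_nG_n$, with the $G_n$ open and decreasing. Starting from $k_0:=0$, we choose recursively $l_n$, an interval $K_n=[k_n,k_{n+1})$, and $u_n\subseteq K_n$ such that every $x$ with $x\cap K_n=u_n$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $x\in G_n$;
\item if $x,y\in G$ and $x\sd y\subseteq k_n$, then $\psi((f(x)\sd f(y))\setminus l_n)\le2^{-n}$;
\item if $x,y\in G$ and $x\cap k_{n+1}=y\cap k_{n+1}$, then $f(x)\cap l_n=f(y)\cap l_n$.
\end{enumerate}
Given $k_n$ and $l_{n-1}$, consider the nonempty Polish space $H:=\{z\in G:z\cap k_n=\emptyset\}$. For each power of two $l>l_{n-1}$, let $H_l$ be the set of $z\in H$ such that
$$
\forall s,s'\subseteq k_n,\quad\psi\big((f(s\cup z)\sd f(s'\cup z))\setminus l\big)\le2^{-n}.
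$$
The sets $H_l$ are closed in $H$, because $f$ is continuous on $G$ and $\psi$ is lower semicontinuous. They cover $H$, because $f(s\cup z)\sd f(s'\cup z)\in\J$. By Baire's theorem, some $H_{l_n}$ has an interior point $z_0$ relative to $H$. For all sufficiently large $k_{n+1}$, the set $u_n:=z_0\cap K_n$ satisfies (ii). It also satisfies (i) and (iii), since the finitely many points $s\cup z_0$, with $s\subseteq k_n$, belong to $G$.

Now fix $E$, and put $u:=\bigcup_{n\notin E}u_n$. For $x\subseteq\bigcup_{n\in E}K_n$ we have $x\cup u\in G$ by (i). Define $g(x):=f(x\cup u)$, and $f_n(s):=g(s)\cap L_n$ for $n\in E$ and $s\subseteq K_n$. Let $n\in E$ be positive. By (iii) at $n+1$, the sets $g(x)$ and $g(x\cap k_{n+1})$ agree below $l_{n+1}$. By (ii) at $n-1$,
$$
\psi\big((g(x\cap k_{n+1})\sd g(x\cap K_n))\setminus l_{n-1}\big)\le2^{1-n}.
$$
Hence $\psi((g(x)\cap L_n)\sd f_n(x\cap K_n))\le2^{1-n}$. The intervals $L_n$, for $n\in E$, partition a cofinite set. So \eqref{eq:union} shows that $g(x)$ equals $\bigcup_{n\in E}f_n(x\cap K_n)$ modulo $\J$. Since $x\sd y\in\I$ if and only if $g(x)\sd g(y)\in\J$, the proof is complete.
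\end{proof}

In the next theorem, the implication from (\textsc{b}2) to (\textsc{b}1) is a case of the known reducibility of $c_0$-equalities to $\Z$ \cite{FarC0,Oli}.

\begin{thm}\label{thm:ZB}
The following are equivalent:
\begin{enumerate}[label=\textup{(\textsc{b}\arabic*)}]
\item $\I\leB\Z$;
\item $\I$ is a generalized density ideal.
\end{enumerate}
\end{thm}
\begin{proof}
(\textsc{b}1) $\Rightarrow$ (\textsc{b}2). Apply Lemma \ref{lem:blocks} with $\psi=\sup_m\nu_m$, and define a pseudometric on $\Pow(K_n)$ by $d_n(s,t):=\psi(f_n(s)\sd f_n(t))$. Each $D_m$ is contained in $L_n$ or disjoint from it. Hence, for either choice of $E$ and all $x,y\subseteq\bigcup_{n\in E}K_n$,
\begin{equation}\label{eq:czero}
x\sd y\in\I\iff\lim_{n\in E}d_n(x\cap K_n,y\cap K_n)=0.
\end{equation}
Put
$$
\mu_n(x):=\max\{d_n(s,t):s,t\subseteq K_n,\ s\sd t\subseteq x\}.
$$
This is a lscsm concentrated on $K_n$. To check subadditivity, suppose that $s\sd t\subseteq x\cup y$ and use the triangle inequality through the point $s\sd((s\sd t)\cap x)$.

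Let $x\in\I$, and let $s_n,t_n$ attain $\mu_n(x)$. The sets $\bigcup_{n\in E}s_n$ and $\bigcup_{n\in E}t_n$ differ by a subset of $x$. So \eqref{eq:czero}, for both choices of $E$, gives $\mu_n(x)\to0$. Conversely, if $\mu_n(x)\to0$, then $d_n(x\cap K_n,\emptyset)\to0$. By \eqref{eq:czero}, $x\cap\bigcup_{n\in E}K_n\in\I$ for both choices of $E$, and so $x\in\I$.

(\textsc{b}2) $\Rightarrow$ (\textsc{b}1). Let $\I=\{x:\mu_n(x)\to0\}$, with the $\mu_n$ concentrated on pairwise disjoint finite sets $K_n$. Assign distinct integers $m=m(n,u)$ to the pairs $(n,u)$ with $u\subseteq K_n$. Let $h(x)$ consist, for each such pair, of the first $\lfloor2^m\min\{1,\mu_n(x\sd u)\}\rfloor$ points of $D_m$. Then
$$
\nu_m(h(x)\sd h(y))\le\mu_n(x\sd y)+2^{-m},
$$
while for $u=x\cap K_n$ the left-hand side is at least $\min\{1,\mu_n(x\sd y)\}-2^{-m}$. Only finitely many pairs involve each $n$. Hence $h$ is a continuous reduction of $\I$ to $\Z$.
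\end{proof}

\begin{thm}\label{thm:ZD}
The following are equivalent:
\begin{enumerate}[label=\textup{(\textsc{d}\arabic*)}]
\item $\I\leD\Z$;
\item $\I$ is a nonpathological generalized density ideal;
\item there are pairwise disjoint finite sets $W_i\subseteq\omega$, possibly empty, such that $\I=\{x:\bigcup_{i\in x}W_i\in\Z\}$.
\end{enumerate}
\end{thm}
\begin{proof}
(\textsc{d}3) $\Rightarrow$ (\textsc{d}1) is immediate, and (\textsc{d}1) $\Rightarrow$ (\textsc{d}2) follows from Theorem \ref{thm:ZB} and Proposition \ref{prop:hitting}(b).

(\textsc{d}2) $\Rightarrow$ (\textsc{d}3). Write $\I=\Exh(\sup_n\mu_n)=\Exh(\varphi)$, where the $\mu_n$ are concentrated on pairwise disjoint finite sets $K_n$, and $\varphi$ is nonpathological. By Lemma \ref{lem:same}, $x\in\I$ if and only if $\varphi(x\cap K_n)\to0$. For each $n$ and $u\subseteq K_n$, choose a measure $\eta_{n,u}\le\varphi$ concentrated on $u$ such that
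$$
\tfrac12\min\{1,\varphi(u)\}\le\eta_{n,u}(u)\le1.
$$
Assign to these pairs distinct integers $m=m(n,u)$ with $|K_n|2^{-m}\le2^{-n}$. Inside $D_m$, choose pairwise disjoint sets $W_{i,u}$, for $i\in u$, of size $\lfloor2^m\eta_{n,u}(\{i\})\rfloor$. Let $W_i$ be the union of all the sets $W_{i,u}$ with first index $i$, and put $W(x):=\bigcup_{i\in x}W_i$. For $m=m(n,u)$ we have
$$
\eta_{n,u}(x)-2^{-n}\le\nu_m(W(x))\le\varphi(x\cap K_n).
$$
Using $u=x\cap K_n$ in the lower bound, we conclude that $W(x)\in\Z$ if and only if $\varphi(x\cap K_n)\to0$.
\end{proof}

Thus $\Z$ itself is one half of a solution to Question \ref{q:main}, but only if the other half is pathological.

\begin{cor}
There is an ideal which is Borel bireducible with $\Z$ and is not $\Delta$-reducible to $\Z$.
\end{cor}
\begin{proof}
We use submeasures of the type introduced by Mazur \cite{Maz91}. For $n\ge1$, let $K_n$ be the family of $n$-element subsets of $2n$, and let
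$$
\mu_n(x):=\frac1n\min\{|c|:c\subseteq2n\text{ and }c\text{ meets every member of }x\cap K_n\}.
$$
Then $\mu_n(K_n)>1$, so $\mathcal M:=\{x:\mu_n(x)\to0\}$ is a proper ideal on the disjoint union of the $K_n$. Choose $i_n<2n$ uniformly at random. The set $\bigcup_n\{s\in K_n:i_n\in s\}$ always belongs to $\mathcal M$, and it contains each point with probability $1/2$. By Lemma \ref{lem:fatou}, $\mathcal M$ is not nonpathological. The disjoint sum of $\mathcal M$ and $\Z$ is then a generalized density ideal which is not nonpathological, and $\Z$ reduces to it. Apply Theorems \ref{thm:ZB} and \ref{thm:ZD}.
\end{proof}

Kwela and Leonetti \cite[Theorem 4.24]{KL} found $2^\omega$ pairwise nonisomorphic tall nonpathological density-like ideals which are not generalized density ideals. By Theorem \ref{thm:ZB}, none of them is Borel reducible to $\Z$.

For the summable ideal the picture is different, because one can average a reduction over all translations. This device is familiar from the nonlinear geometry of Banach spaces \cite{AMM}.

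\begin{thm}\label{thm:summable}
The following are equivalent:
\begin{enumerate}[label=\textup{(\textsc{s}\arabic*)}]
\item $\I\leB\I_{1/n}$;
\item $\I\leD\I_{1/n}$;
\item there are finite sets $F_k\subseteq\omega$ and reals $w_k\ge0$ such that $x\in\I$ if and only if $\sum\{w_k:x\cap F_k\ne\emptyset\}<\infty$;
\item there are finite sets $F_k\subseteq\omega$ and reals $w_k\ge0$ such that $x\in\I$ if and only if $\sum\{w_k:|x\cap F_k|\text{ is odd}\}<\infty$.
\end{enumerate}
Here the sums are taken over the indices $k$ with the stated property.
\end{thm}
\begin{proof}
Put $\psi(x):=\sum_{k\in x}1/(k+1)$. The implication (\textsc{s}2) $\Rightarrow$ (\textsc{s}1) is trivial, and (\textsc{s}2) $\Rightarrow$ (\textsc{s}3) follows from Proposition \ref{prop:hitting}(b).

(\textsc{s}3) $\Rightarrow$ (\textsc{s}4). Replace each $F_k$ by the list of all its subsets, each with weight $2^{1-|F_k|}w_k$. If $x$ meets $F_k$, exactly half of these subsets have odd intersection with $x$. Otherwise none does.

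(\textsc{s}4) $\Rightarrow$ (\textsc{s}2). Choose pairwise disjoint finite sets $W_k$ with $|\psi(W_k)-w_k|\le2^{-k}$. The continuous homomorphism $x\mapsto\bigcup\{W_k:|x\cap F_k|\text{ is odd}\}$ is a reduction.

(\textsc{s}1) $\Rightarrow$ (\textsc{s}4). Apply Lemma \ref{lem:blocks}. For $u\subseteq K_n$, let $\rho_n(u)$ be the average of $\psi(f_n(s)\sd f_n(s\sd u))$ over all $s\subseteq K_n$. If $x\subseteq\bigcup_{n\in E}K_n$, then for \emph{every} choice of sets $s_n\subseteq K_n$,
$$
x\in\I\iff\sum_{n\in E}\psi\big(f_n(s_n)\sd f_n(s_n\sd(x\cap K_n))\big)<\infty.
$$
Choosing the $s_n$ first to maximize and then to minimize the terms, we see that the terms can be replaced by their averages. Combining the two choices of $E$, we get
\begin{equation}\label{eq:rho}
\forall x\subseteq\omega,\quad x\in\I\iff\sum_n\rho_n(x\cap K_n)<\infty.
\end{equation}
For $j\in L_n$, define $g_{n,j}:\Pow(K_n)\to\{-1,1\}$ by letting $g_{n,j}(s)=-1$ exactly when $j\in f_n(s)$. By Parseval's identity, the average of $g_{n,j}(s)g_{n,j}(s\sd u)$ over $s$ equals $\sum_{F\subseteq K_n}\widehat{g_{n,j}}(F)^2\chi_F(u)$. Hence the proportion of $s$ with $g_{n,j}(s)\ne g_{n,j}(s\sd u)$ is the sum of $\widehat{g_{n,j}}(F)^2$ over the sets $F$ with $|u\cap F|$ odd. It follows that
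$$
\rho_n(u)=\sum_{\substack{F\subseteq K_n\\|u\cap F|\text{ odd}}}w_{n,F},\qquad\text{where}\quad w_{n,F}:=\sum_{j\in L_n}\frac{\widehat{g_{n,j}}(F)^2}{j+1}.
$$
Enumerating the pairs $(n,F)$ and using \eqref{eq:rho}, we obtain (\textsc{s}4).
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Nonpathology of the target is enough to turn every Borel approximate homomorphism into a continuous exact one (Lemma \ref{lem:stable}). Theorems \ref{thm:bired} and \ref{thm:fsigma} show that it is not enough to turn a Borel reduction into a homomorphism, even when both ideals are nonpathological and $F_\sigma$. Theorem \ref{thm:summable} shows that this second step is possible for the target $\I_{1/n}$, whose submeasure is additive.

Both $\Z$ and the ideals of Section \ref{sec:fsigma} involve suprema over arbitrarily many disjoint blocks, and our nonlinear reductions depend on them. We do not know what happens when such suprema are replaced by $\ell_p$-sums.

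\begin{question}
Let $2<p<\infty$ and $\J_p:=\{x\subseteq\omega:\sum_m\nu_m(x)^p<\infty\}$. Does $\I\leB\J_p$ imply $\I\leD\J_p$?
\end{question}

\end{document}
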